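# Homoclinic Orbits and Extensive Chaos in a Perturbed sine–Gordon Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a small force, periodic in time and uniform in space, can make the damped sine–Gordon equation extensively chaotic. For every small damping there is an open set of such forces for which, at every large spatial period $L$, the Poincaré map has transversal homoclinic orbits and topological entropy of exact order $L$. On the line, the space-time entropy is positive. The proof uses the Mel'nikov function of the pendulum to prescribe the nonlinearity of the Poincaré map.

## 1. Introduction

A transversal homoclinic orbit produces a Smale horseshoe, and Mel'nikov's integral is the usual tool for finding one. A horseshoe, however, describes disorder in time only. In a long medium one expects distant regions to behave independently, so that the topological entropy grows in proportion to the length. This is called extensive, or space-time, chaos. It has been proved for very few partial differential equations.

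We study the damped and driven sine–Gordon equation
$$u_{tt}-c^2u_{xx}-\sin u=\varepsilon\,(g(t)-au_t),\qquad c,\varepsilon,a>0, \tag{1.1}$$
with a $T$-periodic force $g$ and even periodic boundary conditions
$$u(-x,t)=u(x,t)=u(x+L,t). \tag{1.2}$$
It models a long Josephson junction, or a chain of pendula under a common torque.

Bishop *et al.* [5] observed chaos in (1.1) numerically, and Ercolani *et al.* [7] constructed the homoclinic orbits for $\varepsilon=0$. Rothos [14] proposed a Mel'nikov criterion for their transversal splitting when $L$ is so short that $u=0$ has two unstable modes. Feng and Li [8] later pointed out that a uniform force contributes nothing to the Mel'nikov integral along the breather orbit. They listed the existence of chaos under a uniform dc and ac force as open. Homoclinic orbits and horseshoes for various other perturbations were obtained by Shatah and Zeng [16], Berti and Carminati [4], and Li [11]. These works fix the length before taking $\varepsilon$ small, so they say nothing about the growth of entropy with $L$.

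On the line, Collet and Eckmann [6] proved that the topological entropy per unit length of a damped hyperbolic equation exists. Positive space-time entropy was proved by Mielke and Zelik [12] for a Swift–Hohenberg equation whose force oscillates in $x$, and by Turaev and Zelik [17] for a translation-invariant Ginzburg–Landau equation. Both equations are parabolic. We know of no such lower bound for a translation-invariant nonlinear wave equation.

In this paper we assume only that
$$0<\varepsilon a<\tfrac12,\qquad \Gamma>2a. \tag{1.3}$$
We construct a periodic force with $\sup|g|<\Gamma$, independent of $L$, such that for all large $L$ the Poincaré map has spatially nonconstant transversal homoclinic orbits and
$$C^{-1}L\le h_{\rm top}(L)\le CL .$$
On the line, every two-symbol pattern on a space-time lattice is realized by a solution. These properties hold for an open set of forces. The precise statement is Theorem 5.1. The waveform is part of the construction, and we do not treat the single harmonic $\Gamma\cos\omega t$.

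In section 2 we discuss the spatially uniform solutions. In section 3 we show that their Mel'nikov functions are dense, so that the pendulum can apply any prescribed function to its initial data. This is related to ensemble controllability [1] and to the use of Mel'nikov operators in universal dynamics [3]. In section 4 we prove that the Poincaré map of (1.1) can approximate a composition of such functions with Gaussian convolutions, uniformly in $L$. In section 5 we choose a composition which carries a lattice of chaotic fronts. The fronts drift, and we spend some of the symbols on steering them back, an idea due to Turaev and Zelik [17].

## 2. Discussion of the Uniform System

Put $\alpha=\varepsilon a$ and $f=\varepsilon g$. A *control* is a piecewise continuous function $f$ on a bounded time interval with $\sup|f|<\varepsilon\Gamma$. By (1.3), $2\alpha<\min(1,\varepsilon\Gamma)$. Solutions independent of $x$ satisfy
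$$\ddot p+\alpha\dot p-\sin p=f(t). \tag{2.1}$$
The energy $E=\frac12\dot p^2+\cos p$ obeys $\dot E=\dot p(f-\alpha\dot p)$, and $|\dot p|\le2$ where $E\le1$. For $f=0$ the point $S=(\pi,0)$ is a stable focus. The first lemma is classical (cf. [10]).

**Lemma 2.1.** *For some constant force $f_*\in(0,2\alpha)$, equation (2.1) has a solution $Q=(q,\dot q)$, with $\dot q>0$, which goes from the saddle $O=(p_*,0)$, $p_*=-\arcsin f_*$, to $O'=O+(2\pi,0)$.*

*Proof.* For constant $f\in[0,2\alpha]$, follow the right unstable branch of $p_f=-\arcsin f$ while $\dot p>0$. It either crosses $p=p_f+2\pi$ with positive speed, or falls short (turns back or tends to the sink), or tends to the next saddle. The first two cases are open in $f$.

For $f=0$ it falls short, since $E$ decreases. For $f=2\alpha$ it cannot stop in $(p_f,-p_f]$, where $\sin p+f>0$. Moreover $E$ increases whenever $E<1$, so afterwards $E-\cos p_f$ has a positive lower bound. Since $\cos p\le\cos p_f$ on $[-p_f,p_f+2\pi]$, the branch crosses. Hence the third case occurs in between. □

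**Lemma 2.2.** *Any two points of $\{E<1\}$, in particular any two of $O,O',S$, can be joined by a control. The control from $S$ to $O$ may be required to begin with any given control.*

*Proof.* Every point of the connected set $\mathcal C=\{E<1\}\cup(2\pi\mathbb Z\times\{0\})$ lies on a closed, possibly constant, solution of $\ddot p=\sin p$. This path solves (2.1) with $f=\alpha\dot p$, and $|f|\le2\alpha$. Every $C^2$-close path therefore solves (2.1) for some control. Deforming the path near its ends, we can join any two points near the given one. By connectedness we can join any two points of $\mathcal C$.

After a given control, set $f=0$. The solution then tends to an equilibrium, which belongs to $\mathcal C$, and from nearby it can be steered to $O$. □

Let $\lambda>0$ be the unstable eigenvalue of $O$ for the force $f_*$. Let $\mathbf e=(1,\lambda)$ be its eigenvector and $\mathbf e^*$ the left eigenvector with $\mathbf e^*\mathbf e=1$. With a suitable origin of time,
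$$W(v):=Q(\lambda^{-1}\log v)=O+v\mathbf e+O(v^2)$$
is the analytic parametrization of the unstable branch. It is holomorphic near $[0,\infty)$.

Let $A$ be the linearization at $S$ for $f=0$. Its eigenvalues are $-\alpha/2\pm i\Omega$, with $\Omega^2=1-\alpha^2/4$, and $\Xi=(A+\alpha/2)/\Omega$ satisfies $\Xi^2=-1$. For a real or complex unforced solution $Z(t)\to S$, put
$$\Psi(Z(0))=\lim_{t\to\infty}e^{-tA}(Z(t)-S).$$
The limit exists, since $Z-S=O(e^{-\alpha t/3})$ makes the time derivative of this expression $O(e^{-\alpha t/6})$. The map $\Psi$ is holomorphic, and $\Psi(S+\zeta)=\zeta+O(|\zeta|^2)$.

## 3. Mel'nikov Analysis

We perturb $f_*$ by a small multiple of a pulse $\chi\in C_c^\infty(0,1)$. The Mel'nikov function of the orbit $Q$ is
$$M_\chi(\theta)=\int_0^1e^{\alpha t}\,\dot q(t+\theta)\,\chi(t)\,dt .$$

**Lemma 3.1.** *The functions $M_\chi$ are dense in $C^3$ on every compact interval.*

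*Proof.* A functional annihilating all of them is a compactly supported distribution $\Lambda$ with $\langle\Lambda,\dot q(t+\cdot)\rangle=0$ for $0<t<1$. By analyticity this holds for all real $t$. The function $\dot q$ decays exponentially and has integral $2\pi$. Taking Fourier transforms, we see that the entire function $\hat\Lambda$ vanishes near $0$. Hence $\Lambda=0$. □

**Proposition 3.1.** *Let $I\subset(0,\infty)$ be a compact interval, $F\in C^3(I)$, $\mathbf e_S\in\mathbb R^2\setminus\{0\}$ and $\delta>0$. There are a control, with flow map $\mathcal T$, and a number $\rho>0$ such that $\mathcal T(W(I))$ lies in the basin of $S$ and*
$$\|\rho^{-1}\,\Psi\circ\mathcal T\circ W-F\,\mathbf e_S\|_{C^3(I)}<\delta .$$

*Proof.* Write $W(v)=Q(\theta)$ and let $\theta$ range over a thin complex neighborhood of $\lambda^{-1}\log I$. Near $O'$, straighten the invariant manifolds by analytic coordinates:
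$$\dot\xi_1=\xi_1(\lambda+a_1(\xi)),\qquad \dot\xi_2=\xi_2(-\lambda-\alpha+a_2(\xi)),\qquad a_i(0)=0,$$
with $\partial/\partial\xi_1=\mathbf e$ at $O'$. Fix $t_0>1$ so large that $Q(t_0+\theta)$ is close to $O'$.

Apply $f=f_*+\mu\chi$ on $[0,t_0]$. The solution is $q(t+\theta)+\mu p_1+O(\mu^2)$. The Wronskian $w=\dot q\dot p_1-\ddot qp_1$ satisfies $\dot w+\alpha w=\dot q\chi$, so $w(t_0)=e^{-\alpha t_0}M_\chi(\theta)$. The form $d\xi_1$ annihilates $\dot Q$, so it is a nonzero multiple of the Wronskian. Thus, at time $t_0$,
$$\xi_1=\mu\,n_1(\theta)M_\chi(\theta)+O(\mu^2),$$
where $n_1$ is analytic, nowhere zero and independent of $\chi$.

Now keep $f=f_*$ for the time $\lambda^{-1}\log(\rho_1/\mu)$, with $\rho_1$ small. Measuring time from $t_0$, a continuity argument gives $|\xi_1|\le C\mu e^{\lambda t}$ and $|\xi_2|\le Ce^{-\lambda t/2}$ on this interval. Let $\xi_2^0$ be the solution for $\mu=0$. By dominated convergence,
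$$\int a_1(\xi)\,dt=\int_0^\infty a_1(0,\xi_2^0)\,dt+O(\rho_1)+o(1)\qquad(\mu\to0).$$
The final point is therefore
$$O'+\rho_1\big(n(\theta)M_\chi(\theta)\,\mathbf e+O(\rho_1)+o(1)\big),$$
where $n=n_1\exp\int_0^\infty a_1(0,\xi_2^0)\,dt$ is again nowhere zero and independent of $\chi$.

Finally, steer $O'$ to $S$ by a fixed control. Then wait with $f=0$ until the focus has turned the image of $\mathbf e$ into $c_1\mathbf e_S$, with $c_1>0$. For $\rho=c_1\rho_1$ we obtain
$$\rho^{-1}\Psi\circ\mathcal T\circ W=nM_\chi\,\mathbf e_S+O(\rho_1)+o(1).$$
By Cauchy's estimates the errors have the same order in $C^3(I)$. We choose $\chi$ by Lemma 3.1, then $\rho_1$, then $\mu$. □

## 4. An Approximation Theorem

A dilation of $x$ changes $c$ at will. We therefore take $c=h\le1$ small, and undo the dilation once $h$ has been fixed. All estimates in this section are uniform in $L\ge1$.

Let $\mathbb H^m$ be the space of even $L$-periodic functions with norm $\sup_{x_0}\|y\|_{H^m(x_0,x_0+1)}$. The space $\mathbb H^1$ is an algebra. Put $J=(1-h^2\partial_x^2)^{1/2}$ and
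$$Z=(Ju,u_t)\in\mathcal X=\mathbb H^1\times\mathbb H^1 .$$
Equation (1.1) becomes
$$\dot Z_1=JZ_2,\qquad \dot Z_2=-JZ_1-\alpha Z_2+J^{-1}Z_1+\sin(J^{-1}Z_1)+f. \tag{4.1}$$
For $J=1$ this is the pendulum at each point $x$.

We identify a Fourier multiplier with its even symbol $m(\kappa)$, and use the standard bound (cf. [15])
$$\|m\|_{\mathbb H^1\to\mathbb H^1}\le C\|m\|_{C_b^2}. \tag{4.2}$$
To prove it, cut a function into pieces supported near the integers $j$. By Plancherel's theorem the image of each piece, multiplied by $1+|x-j|^2$, is bounded in $H^1(\mathbb R)$. The pieces can then be summed.

### 4.1 Linearized Analysis

Write $k=h\kappa$ and $\langle k\rangle=(1+k^2)^{1/2}$. The linearizations $A_h$ at $S$ and $B_h$ at $O$ have the symbols
$$A(k)=\begin{pmatrix}0&\langle k\rangle\\-\langle k\rangle&-\alpha\end{pmatrix},\qquad B(k)=A(k)+\frac{1+\cos p_*}{\langle k\rangle}\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
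With $\Omega(k)^2=\Omega^2+k^2$ and $\Xi(k)=(A(k)+\alpha/2)/\Omega(k)\in C_b^2$, we have
$$e^{t(A(k)+\alpha/2)}=\cos t\Omega(k)+\Xi(k)\sin t\Omega(k). \tag{4.3}$$
The leading eigenvalue of $B(k)$ is $\lambda(k)=-\frac\alpha2+(\frac{\alpha^2}4+\cos p_*-k^2)^{1/2}$. For some $D,c_2>0$,
$$\lambda(k)=\lambda-Dk^2+O(k^4),\qquad \operatorname{Re}\lambda(k)\le\lambda-c_2\min(k^2,1).$$
The formula for the exponential of a $2\times2$ matrix gives $|e^{tB(k)}|\le C(1+t)e^{t\operatorname{Re}\lambda(k)}$. Since $B'$ and $B''$ are bounded, Duhamel's formula bounds the first two $k$-derivatives by $C(1+t)^5e^{t\operatorname{Re}\lambda(k)}$. By (4.2),
$$\|e^{tB_h}\|\le C(1+t)^5e^{\lambda t}\ \ (t\ge0),\qquad \|e^{tA_h}\|\le C(1+|t|)^2e^{-\alpha t/2}\ \ (t\in\mathbb R). \tag{4.4}$$
For the same reason, the linearized flow along a real uniform solution over a fixed time has a symbol $V(h\kappa)$ with $V\in C_b^2$.

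**Lemma 4.1.** *Let $V\in C_b^2$ be even. Suppose $h\to0$, $h^2t\to\tau>0$ and $h^2t'/(2\Omega)\to\tau'\ge0$, with $\Omega t'\in2\pi\mathbb Z$. Then, in the operator norm of $\mathcal X$,*
$$e^{t(B_h-\lambda)}\,V(h\kappa)\,e^{t'(A_h+\alpha/2)}\ \longrightarrow\ e^{-D\tau\kappa^2}\,\mathbf e\,\mathbf e^*V(0)\big(\cos\tau'\kappa^2+\Xi\sin\tau'\kappa^2\big).$$

*Proof.* We show that the symbols converge in $C_b^2$. Fix a small $k_0$. On $|k|\ge k_0$ both sides are exponentially small in $h^{-2}$, with two derivatives. On $|k|\le k_0$ the same is true of the contribution of the second eigenvalue of $B(k)$.

The remaining term is $e^{t(\lambda(k)-\lambda)}\Pi(k)V(k)$ times (4.3) at time $t'$, where $\Pi$ is the eigenprojection and $\Pi(0)=\mathbf e\mathbf e^*$. It converges to the stated limit in $C^2$ on bounded sets of $\kappa$. It is bounded by $C(1+\kappa^2)e^{-c_2\tau\kappa^2/2}$, together with two $\kappa$-derivatives. □

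### 4.2 A Single Excursion

**Lemma 4.2.** *Let $Z^0(t,x)$ be a real or complex solution of (2.1) for each $x$, bounded in $\mathbb H^3\times\mathbb H^3$ on a fixed time interval. Then solutions of (4.1) satisfy there*
$$\|Z(t)-Z^0(t)\|\le C\big(\|Z(0)-Z^0(0)\|+h^2\big),$$
*provided the right side is small.*

*Proof.* By (4.2), $\|(J^{\pm1}-1)y\|_{\mathbb H^1}\le Ch^2\|y\|_{\mathbb H^3}$. So $Z^0$ solves (4.1) up to $O(h^2)$ in $\mathcal X$. Apply (4.4) and Gronwall's inequality. □

Fix $\tau,R>0$ and put
$$K_1=e^{-D\tau\kappa^2},\qquad K_2=e^{-D\tau\kappa^2}\cos(\beta\tau\kappa^2),\qquad \beta=\frac{2\lambda}{\alpha\Omega},\qquad t_1=\frac{\tau}{h^2}.$$
Choose $b$ so large that $|\mathbf e^*z|\le b/2$ everywhere when $\|z\|\le R$. We use the chart
$$Z=O+e^{-\lambda t_1}(b\,\mathbf e+z). \tag{4.5}$$

**Proposition 4.1.** *Let $F\in C^\infty(\mathbb R)$ and $\delta>0$. For every small $h$ there is a control whose flow map, in the chart (4.5), is $\delta$-close in $C^1$ on $\{\|z\|\le R\}$ to*
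$$\mathcal S_F(z)=\mathbf e\,K_2F(K_1\mathbf e^*z).$$

*Proof.* Fix a control from $S$ to $O$, with linearized flow $V(h\kappa)$. The matrix $V(0)$ is invertible and $\Xi$ has no real eigenvalue. So there is a vector $\mathbf e_S$ with
$$\mathbf e^*V(0)\mathbf e_S=1,\qquad \mathbf e^*V(0)\Xi\mathbf e_S=0. \tag{4.6}$$
Apply Proposition 3.1 to $\tilde F(v)=b+F(v-b)$ on $I=[b/2,3b/2]$, with a tolerance $\delta'$. This gives $\mathcal T$ and $\rho$. Let $t_2$ be the largest multiple of $2\pi/\Omega$ below $4\lambda t_1/\alpha$, and define $t_3=t_1+O(1)$ by
$$e^{\lambda t_3-\alpha t_2/2}=\rho^{-1}e^{-\lambda t_1}. \tag{4.7}$$
The control has five parts:

- (a) $f=f_*$ on $[-t_1,0]$;
- (b) the control with flow map $\mathcal T$;
- (c) $f=0$ for the time $t_2$;
- (d) the fixed control from $S$ to $O$;
- (e) $f=f_*$ for the time $t_3$.

Put $v=b+K_1\mathbf e^*z$, which is bounded in every $\mathbb H^m$. We let $z$ range over a complex neighborhood of the ball, independent of $h$ and $L$. We take it so thin that the pendulum solutions through $W(v(x))$ exist during (a) and (b), and then converge uniformly to $S$ under $f=0$. All limits below are uniform in $z$.

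*Part (a).* Let $w=Z-O$, and let $w_{\rm lin}(t)=e^{\lambda t}e^{(t+t_1)(B_h-\lambda)}(b\mathbf e+z)$ be the linear solution. Using (4.4) for $t\le-t_1/2$ and Lemma 4.1 for $t\ge-t_1/2$, we get $\|w_{\rm lin}\|\le Ce^{0.9\lambda t}$. The nonlinearity is quadratic. Duhamel's formula and a continuity argument therefore give $t_*$, independent of $h$, such that
$$\|w\|\le Ce^{0.9\lambda t},\qquad\|w-w_{\rm lin}\|\le Ce^{1.8\lambda t}\qquad(t\le-t_*).$$
Let $\Delta=Z-W(e^{\lambda t}v)$. For fixed $t_0\le-t_*$, Lemma 4.1 gives $w_{\rm lin}(t_0)\to e^{\lambda t_0}v\mathbf e$. Hence $\limsup_{h\to0}\|\Delta(t_0)\|\le Ce^{1.8\lambda t_0}$. On $[t_0,-t_*]$,
$$\dot\Delta=B_h\Delta+O(e^{0.9\lambda t}\|\Delta\|)+O(h^2).$$
Since $\|e^{tB_h}\|\le Ce^{1.1\lambda t}$, Gronwall's inequality yields $\limsup_{h\to0}\|\Delta(-t_*)\|\le Ce^{0.7\lambda t_0}$, with $C$ independent of $t_0$. Let $t_0\to-\infty$ and apply Lemma 4.2 on $[-t_*,0]$. We obtain $Z(0)\to W(v)$.

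*Parts (b) and (c).* By Lemma 4.2, the state at the end of (b) tends to $\mathcal T(W(v))$, and a fixed time later it lies in a small ball about $S$. Measure time from the start of (c) and put $w=Z-S$. By (4.4) and the usual stability argument, $\|w(t)\|\le Ce^{-\alpha t/3}$. Consequently
$$\Big\|\frac d{dt}\big(e^{-tA_h}w(t)\big)\Big\|\le C(1+t)^2e^{-\alpha t/6},$$
uniformly in $h$. For fixed $t$, the quantity $e^{-tA_h}w(t)$ tends to its pendulum counterpart. It follows that
$$w(t_2)=e^{t_2A_h}\big(\Psi(\mathcal T(W(v)))+o(1)\big).$$

*Parts (d) and (e).* We now have $\|w(t_2)\|\le Ch^{-4}e^{-2\lambda t_1}$. Using again $\|e^{tB_h}\|\le Ce^{1.1\lambda t}$, we see that the nonlinear terms change the final state by
$$O(h^{-8}e^{-4\lambda t_1}e^{2.2\lambda t_3})=o(e^{-\lambda t_1}).$$
By (4.7) and Lemma 4.1, the final value of $e^{\lambda t_1}(Z-O)$ tends to
$$e^{-D\tau\kappa^2}\mathbf e\,\mathbf e^*V(0)\big(\cos\beta\tau\kappa^2+\Xi\sin\beta\tau\kappa^2\big)\,\rho^{-1}\Psi(\mathcal T(W(v))).$$

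The flow map is holomorphic in $z$, so by Cauchy's estimates the convergence holds in $C^1$ on the real ball. By Proposition 3.1 and (4.6), the limit is $C\delta'$-close in $C^1$ to $\mathbf eK_2\tilde F(v)=b\mathbf e+\mathcal S_F(z)$. The constant $C$ does not depend on $\delta'$. □

### 4.3 The Poincaré Map

Let $G_t$ denote convolution with the centered Gaussian density $\varphi_t$ of variance $t$. In compositions, a function $F$ acts pointwise.

**Theorem 4.1.** *Let $F_1,F_2\in C^\infty(\mathbb R)$ and $\tau_0,\tau_1,\tau_2,R,\delta>0$. There are $h<\delta$, a chart (4.5) and a control on an interval $[0,T]$ with the following property. For every $L\ge1$, the time-$T$ map $\Phi$ is $\delta$-close in $C^1$ on $\{\|z\|\le R\}$ to*
$$\mathcal M=\mathbf e\,G_{\tau_2}F_2\,G_{\tau_1}F_1\,G_{\tau_0}\mathbf e^* .$$
*This remains true for all forces in an $L^1$-neighborhood of the control, independent of $L$.*

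*Proof.* Put $K=K_1K_2$ and $n_i=\lceil\tau_i/(4D\tau)\rceil$. Then
$$\mathcal S_{\rm id}^{n_2}\mathcal S_{F_2}\mathcal S_{\rm id}^{n_1}\mathcal S_{F_1}\mathcal S_{\rm id}^{n_0}=\mathbf e\,K^{n_2}K_2F_2\,K^{n_1+1}F_1\,K_1K^{n_0}\mathbf e^* .$$
As $\tau\to0$ with $n\tau$ bounded, $\cos^n(\beta\tau\kappa^2)$ tends to $1$ locally in $C^2$, and its first two derivatives are $O(1+\kappa^2)$. By (4.2) the three multipliers converge in norm to $G_{\tau_2},G_{\tau_1},G_{\tau_0}$.

Fix a small $\tau$. Apply Proposition 4.1 to each factor, on a ball containing a neighborhood of all the intermediate images, with the same $b$ and $h$. Then concatenate the controls. The last assertion follows from Gronwall's inequality on $[0,T]$. □

## 5. Chaotic Dynamics

Let $h_{\rm top}(L)$ be the supremum of the topological entropies of the Poincaré map $\Phi$ of (1.1)–(1.2) on compact invariant subsets of the energy space $H^1\times L^2$.

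**Theorem 5.1.** *Assume (1.3). There are $T,\ell_0,C>0$, numbers $u_-<u_+$, and an open set $\mathcal G\subset L^1(\mathbb R/T\mathbb Z)$ containing a force $g_*$ with $\sup|g_*|<\Gamma$, such that the following holds. Let $g\in\mathcal G$, $L\ge2\ell_0$, $N=\lfloor L/(2\ell_0)\rfloor$ and $\ell=L/(2N)$.*

1. *For every array of signs $\eta_{n,j}$, $n\in\mathbb Z$, $1\le j\le N$, there is a solution of (1.1)–(1.2) with $|u|\le C$ such that*
$$\max_{(j-1)\ell\le x\le j\ell}u(x,3nT)\ \ \begin{cases}\ge u_+&\text{if }\eta_{n,j}=+,\\ \le u_-&\text{if }\eta_{n,j}=-.\end{cases} \tag{5.1}$$
2. *The entropy satisfies $\frac13N\log2\le h_{\rm top}(L)\le CL$.*
3. *On the line, (5.1) can be realized with $\ell=\ell_0$ and $|u|\le C$ for every array indexed by $\mathbb Z^2$. Thus the space-time entropy, as defined in [17], is at least $\log2/(3T\ell_0)$.*
4. *In $H^2\times H^1$, the map $\Phi$ has an invariant set of spatially nonconstant states on which it is conjugate to the full shift on two symbols. This set contains a hyperbolic fixed point with transversal homoclinic orbits.*

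*The force $g_*$ may be required to contain any given piecewise continuous segment of amplitude less than $\Gamma$.*

Taking Fejér means of $g_*$, we see that $\mathcal G$ also contains trigonometric polynomials of amplitude less than $\Gamma$.

We shall apply Theorem 4.1 to
$$\mathcal M_\nu=\mathbf e\,G_{1/2}F_2\,G_{\nu^2}F_1\,G_{1/2}\mathbf e^*,$$
$$F_1(v)=\Theta\Big(\frac{v-1/2}{\nu}\Big)+F_0(v),\qquad F_2(v)=v+\frac{F_3(v)}{\nu},$$
with $\nu$ small. Here $\Theta$ is a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The function $F_3\in C_c^\infty(0,1)$ will make fronts chaotic. The function $F_0\le0$, supported in $(-\infty,-2]$, is needed only for the homoclinic orbits.

### 5.1 Geometry of a Front

Let $\varphi=\varphi_1$, let $\mathcal N$ be its distribution function, and put $P_s=\mathcal N+s\varphi$. Since $P_s'(x)=(1-sx)\varphi(x)$, the profile $P_s$ crosses the level $1/2$ at exactly one point $d(s)$, with slope $\sigma(s)>0$. It overshoots $1$ if $s>0$ and stays below $1$ if $s<0$. The function $d$ is odd, $\sigma$ is even, and
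$$d(s)=-s+O(s^3),\qquad\sigma(s)=\varphi(0)(1+s^2/2)+O(s^4).$$
Fix $s_0\in(0,1/4)$ with $\sigma'(s_0)\ne0$. Put $\sigma_0=\sigma(s_0)$ and $d_0=-d(s_0)>0$. Define
$$U_\sigma(\xi)=\int\varphi(\xi-\xi')\Theta(\sigma\xi')\,d\xi',\qquad m(\sigma)=\int F_3(U_\sigma(\xi))\,d\xi .$$

**Lemma 5.1.** *The function $F_3$ can be chosen so that $m(\sigma_0)=0$ and $m'(\sigma_0)\ne0$.*

*Proof.* We have $U_\sigma(\xi)=\int\mathcal N(\xi-\zeta/\sigma)\Theta'(\zeta)\,d\zeta$, which increases strictly from $0$ to $1$. At $\sigma=\sigma_0$, the ratio
$$\Upsilon(\xi)=\frac{\partial_\sigma U}{\partial_\xi U}=\frac{\int\zeta\,\varphi(\xi-\zeta/\sigma)\Theta'(\zeta)\,d\zeta}{\sigma^2\int\varphi(\xi-\zeta/\sigma)\Theta'(\zeta)\,d\zeta}$$
is bounded. It is strictly increasing, because its derivative is a positive multiple of a variance. Also,
$$m'(\sigma_0)=\int F_3'(U)\,\Upsilon\,dU,\qquad m(\sigma_0)=-\int F_3'(U)\,\xi\,dU .$$
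If the lemma failed, the first of these linear functionals of $F_3$ would be a constant $c_3$ times the second. Then $\Upsilon(\xi)+c_3\xi$ would be constant, which is impossible. □

The even function $\psi(s)=m(\sigma(s))$ now has simple zeros at $\pm s_0$. Choose a closed interval $I_+\subset[s_0/2,2s_0]$ around $s_0$ on which $\psi'\ne0$ and $|d+d_0|\le d_0/20$. Put $I_-=-I_+$ and $\gamma=\min(1,d_0/(20s_0))$. Multiplying $F_3$ by a large constant, we arrange that
$$\psi(I_\pm)\supset[-3s_0,3s_0],\qquad|\psi'|\ge\Lambda:=\frac2\gamma\Big(2+\max_{I_\pm}|d'|\Big)\ \text{ on }I_\pm. \tag{5.2}$$

### 5.2 A Lattice of Fronts

On the cell $[(j-1)\ell,j\ell]$ we use the coordinate
$$X_j=o_j\big(x-(j-\tfrac12)\ell\big),\qquad o_j=(-1)^{j+1}.$$
Give $\mathbb R^N$ the maximum norm. Extend $y,s\in\mathbb R^N$ to $2N$-periodic sequences invariant under $j\mapsto1-j$. Let $H$ be the Heaviside function, and let $H_{y,s}$ be the distribution equal to $H(X_j-y_j)+s_jH'(X_j-y_j)$ on the $j$-th cell. It is even and $L$-periodic, and has no jumps at the ends of the cells. Put
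$$\mathcal E(y,s)=\mathbf e\,G_{1/2}H_{y,s},\qquad\mathcal D=\{(y,s):|y_j|\le3d_0,\ s_j\in I_+\cup I_-\}.$$
All estimates below are uniform in $N$ and in $\ell\ge\ell_0$, with $\ell_0$ large.

Consider states $z=\mathcal E(y,s)+r$ with $(y,s)\in\mathcal D$ and $\|r\|$ small, and put $v=G_{1/2}\mathbf e^*z$. On the $j$-th cell,
$$v=P_{s_j}(X_j-y_j)+O(e^{-\ell}+\|r\|)$$
in every $C^k$ norm. So $v>-1$, and $v$ crosses $1/2$ at exactly one point $\bar x_j$ of the cell. Let $y_j^+$ be the $X_j$-coordinate of this point and $\sigma_j>0$ the slope there with respect to $X_j$. The map
$$\mathcal R(z)=\big(y_j^+,\,m(\sigma_j)\big)_{1\le j\le N}$$
is smooth with bounded derivatives, by the implicit function theorem. In $C^1(\mathcal D)$,
$$\mathcal R(\mathcal E(y,s))=\big(y_j+d(s_j),\,\psi(s_j)\big)_j+O(e^{-\ell}). \tag{5.3}$$

**Lemma 5.2.** *On this set of states, $\mathcal M_\nu-\mathcal E\circ\mathcal R\to0$ in $C^1$ as $\nu\to0$.*

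*Proof.* In the $j$-th cell write $x=\bar x_j+o_j\nu\xi$. Since $|v-1/2|\ge C^{-1}\min(1,|x-\bar x_j|)$, the function $F_1(v)$ equals $H(\xi)$ outside a fixed interval $|\xi|\le C$. On that interval it equals
$$\Theta_j(\xi)=\Theta\Big(\xi\int_0^1o_jv'(\bar x_j+o_j\nu t\xi)\,dt\Big).$$
Extend $\Theta_j$ by $H$. It depends smoothly on $(\nu,z)$ up to $\nu=0$, with bounded derivatives, and equals $\Theta(\sigma_j\xi)$ at $\nu=0$.

The linear part of $F_2$ contributes $G_{1/2+\nu^2}F_1(v)$, which equals
$$G_{1/2+\nu^2}H_{y^+,0}+\nu\sum_j\int\varphi_{1/2+\nu^2}(x-\bar x_j-o_j\nu\xi)\,(\Theta_j-H)(\xi)\,d\xi .$$
This tends to $G_{1/2}H_{y^+,0}$.

On the $j$-th cell, $G_{\nu^2}F_1(v)=(\varphi*\Theta_j)(\xi)$, apart from contributions of the other fronts. These are exponentially small in $\nu^{-2}$, together with their $z$-derivatives. Up to such terms, $\nu^{-1}F_3$ contributes
$$\sum_j\int\varphi_{1/2}(x-\bar x_j-o_j\nu\xi)\,F_3\big((\varphi*\Theta_j)(\xi)\big)\,d\xi ,$$
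which tends to $\sum_jm(\sigma_j)\varphi_{1/2}(x-\bar x_j)$.

In both sums the integrands have bounded support in $\xi$, are smooth in $(\nu,z)$ up to $\nu=0$, and have Gaussian decay in $x-\bar x_j$. So both limits hold in $\mathbb H^1$, together with their $z$-derivatives. □

Given $\delta>0$, Lemma 5.2 and Theorem 4.1 provide forces for which $\|\Phi-\mathcal E\circ\mathcal R\|_{C^1}<\delta$. For $z=\mathcal E(y,s)+\sqrt\delta\,r$, with $\|r\|\le1$, define
$$(y^+,s^+)=\mathcal R(z),\qquad r^+=\delta^{-1/2}\big(\Phi(z)-\mathcal E(y^+,s^+)\big).$$
Then $\Phi(z)=\mathcal E(y^+,s^+)+\sqrt\delta\,r^+$ exactly. By (5.3),
$$y_j^+=y_j+d(s_j)+\mathcal O_j^y,\qquad s_j^+=\psi(s_j)+\mathcal O^s_j,\qquad r^+=\mathcal O^r, \tag{5.4}$$
where $\|\mathcal O\|_{C^1}\le C(e^{-\ell}+\sqrt\delta)$ on $\mathcal D\times\{\|r\|\le1\}$. We take $\ell_0$ large and $\delta$ small, so that this bound is at most $\min(s_0,d_0/20)$.

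### 5.3 Control of the Drift

**Lemma 5.3.** *For any signs $\eta_{n,j}$, $0\le n\le n_1$, the map (5.4) has an orbit which stays in $\mathcal D\times\{\|r\|\le1\}$ up to step $3n_1$ and has $s_j\in I_{\eta_{n,j}}$ at step $3n$.*

*Proof.* A *disc* is the graph of a $\gamma$-Lipschitz map $s\mapsto(y(s),r(s))$ on $[-2s_0,2s_0]^N$, with $\|r\|\le1$. Its *center* is $\bar y=y(0)$. By the choice of $\gamma$, $|y(s)-\bar y|\le d_0/10$.

Take a disc with $|\bar y|\le2.4d_0$ and any $\eta\in\{\pm1\}^N$. For $s^+\in[-2s_0,2s_0]^N$, the equations
$$s_j=(\psi|_{I_{\eta_j}})^{-1}\big(s_j^+-\mathcal O_j^s(y(s),s,r(s))\big)$$
define a contraction of $\prod_jI_{\eta_j}$, by (5.2). Its fixed point is $2/\Lambda$-Lipschitz in $s^+$. By (5.2) and (5.4), $y^+$ and $r^+$ are then $\gamma$-Lipschitz functions of $s^+$. So the image of the part of the disc over $\prod_jI_{\eta_j}$ contains a new disc, whose center satisfies
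$$|\bar y_j^+-\bar y_j+\eta_jd_0|\le\frac{d_0}{10}+\frac{d_0}{20}+\frac{d_0}{20}=0.2\,d_0 .$$

An arbitrary $\eta$ increases $|\bar y|$ by at most $1.2d_0$. The *steering* choice $\eta_j=\operatorname{sign}\bar y_j$, with either sign at $0$, gives
$$|\bar y^+|\le\max(|\bar y|-0.8d_0,\ 1.2d_0).$$
Start from the disc $y=r=0$. Use the prescribed signs at the steps $3n$, and steer at all other steps. In each block of three steps, the bound on $|\bar y|/d_0$ runs through $1.2,\ 2.4,\ 1.6,\ 1.2$. So the construction continues indefinitely. The successive preimages of a point on a sufficiently late disc form the required orbit. □

*Proof of part 1 of Theorem 5.1.* In the chart (4.5), $u=p_*+e^{-\lambda t_1}(b+J^{-1}z_1)$. Along our orbits, on the $j$-th cell,
$$J^{-1}z_1=P_{\sqrt2s_j}\big(\sqrt2(X_j-y_j)\big)+O(e^{-\ell}+\sqrt\delta+h^2).$$
The main term stays below $1$ for $s_j\in I_-$. For $s_j\in I_+$ its maximum over the cell exceeds $1$ by a fixed amount, once $\ell_0$ is large. For small $\delta$ and $h$, this gives $u_-<u_+$ for which (5.1) holds on any prescribed finite range of $n$.

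These solutions are bounded in the uniformly local $H^2\times H^1$ norm, independently of $L$ and of the range. Let the range exhaust $\mathbb Z$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a solution with the same bounds, which satisfies (5.1) for all $n$. □

*Proof of part 3.* Apply part 1 with $L=2N\ell_0$ and $N$ even, and translate the solutions by $N\ell_0/2$. Then let $N\to\infty$ and use the same compactness. □

*Proof of part 2.* Consider the initial data of all solutions which satisfy (5.1) for some array and obey the above $H^2\times H^1$ bound at all times $3nT$. They form a compact $\Phi^3$-invariant subset of $H^1\times L^2$. Reading off the array maps this set continuously onto the full shift on $2^N$ symbols. This proves the lower bound.

The upper bound follows from the standard squeezing argument. The difference $w$ of two solutions satisfies
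$$w_{tt}+\alpha w_t-c^2w_{xx}+w=\varpi(x,t)\,w,\qquad|\varpi|\le2 .$$
Its energy norm $\|w(t)\|_E$ grows at most exponentially, uniformly in $L$. By Duhamel's formula,
$$\|w(t')\|_E\le Ce^{-\alpha t'/2}\|w(0)\|_E+C\sup_{[0,t']}\|w\|_{L^2}.$$
Let $\Pi_n$ be the projection on wave numbers at most $n$. The supremum is at most
$$\max_{0\le i\le n}\|\Pi_nw(it'/n)\|_{L^2}+C(t')n^{-1}\|w(0)\|_E .$$
Taking first $t'\in T\mathbb N$ large and then $n$ large, both independent of $L$, we get
$$\|w(t')\|_E\le\tfrac12\|w(0)\|_E+C\max_{i}\|\Pi_nw(it'/n)\|_{L^2}.$$
The data $(\Pi_nu(it'/n))_i$ lie in a space of dimension at most $CL$, and they are uniformly Lipschitz in the initial state. So every set of diameter at most $r$ splits into at most $e^{CL}$ pieces whose time-$t'$ images have diameter at most $r$. Iterating gives $h_{\rm top}(L)\le CL$. □

### 5.4 Transversal Homoclinic Orbits

For part 4 we use a negative pulse, which evenness holds at $x=0$. The argument is a continuation from an anti-integrable limit [2]. Take a nonzero $\chi\ge0$ in $C_c^\infty(0,1)$. The function
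$$s\mapsto\varphi(0)\int\chi(s-\xi^2)\,d\xi$$
vanishes for $s\le0$, is positive somewhere, and tends to $0$ as $s\to\infty$. By Sard's theorem we may scale $\chi$ so that this function takes the value $2$ at two points $s_\pm$, with nonzero derivative. For a small $\varrho>0$, put
$$F_0(-v)=-\varrho^{-1}\chi\big((v-2)/\varrho^2\big).$$

*Proof of part 4.* Define
$$\operatorname{ev}(z)=-(G_{1/2}\mathbf e^*z)(0),\qquad c_L=\sum_{i\in\mathbb Z}\varphi(iL),\qquad z_L=-c_L^{-1}\,\mathbf e\sum_{i\in\mathbb Z}\varphi_{1/2}(\cdot-iL),$$
so that $\operatorname{ev}(z_L)=1$. Consider the states
$$z=(2+\varrho^2s)z_L+r,\qquad\operatorname{ev}(r)=0,$$
with $s$ near $s_\pm$, $r$ small and $L$ large. The even function $v=-G_{1/2}\mathbf e^*z$ is $C^2$-close to $2\sum_ie^{-(x-iL)^2/2}$. It has a nondegenerate global maximum $2+\varrho^2s$ at the points $iL$.

On these states $F_1(-v)=F_0(-v)\le0$, so $F_3$ does not act. Hence, for fixed $\varrho$, $\mathcal M_\nu$ converges in $C^1$ as $\nu\to0$ to
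$$\mathcal M_0(z)=-\mathbf e\sum_i\int_{|\xi|\le C}\varphi_{1/2}(x-iL-\varrho\xi)\,\chi\Big(s+\frac{v(\varrho\xi)-v(0)}{\varrho^2}\Big)\,d\xi .$$
Since $v'(0)=0$, this expression is smooth in $(\varrho,s,r)$ up to $\varrho=0$, uniformly in $L$. At $\varrho=0$ it equals $\mathfrak m(s,r)z_L$, where
$$\mathfrak m(s,r)=c_L\int\chi\big(s+v''(0)\xi^2/2\big)\,d\xi .$$
For large $L$, the equation $\mathfrak m(s,0)=2$ has two uniformly simple roots $s_\pm^L$ near $s_\pm$.

Orbits of $\Phi$ are the solutions of
$$(2+\varrho^2s_{n+1})z_L+r_{n+1}=\Phi\big((2+\varrho^2s_n)z_L+r_n\big),\qquad n\in\mathbb Z. \tag{5.5}$$
Take $\varrho$ small, then $\nu$ small, then $\Phi$ close to $\mathcal M_\nu$. Then (5.5) is a $C^1$-small perturbation in $\ell^\infty$ of the system
$$r_{n+1}=0,\qquad\mathfrak m(s_n,r_n)=2 .$$
This system has the solution $(s^L_{\eta_n},0)$ for every $\eta\in\{\pm\}^{\mathbb Z}$. Its linearization there has a uniformly bounded inverse, which couples only neighboring indices. By the contraction principle, (5.5) has a unique nearby solution $z_n(\eta)$, with invertible linearization.

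The contraction has finite range in $n$. So if two sequences agree for $|n-n_0|\le k$, the corresponding states $z_{n_0}$ are exponentially close in $k$. Thus $\eta\mapsto z_0(\eta)$ is a continuous injection which conjugates the shift to $\Phi$. These states are close to $2z_L$, so they are not constant in $x$. A constant sequence gives a fixed point, and changing finitely many of its symbols gives a homoclinic orbit.

Along each orbit, the operator $(\zeta_n)\mapsto(\zeta_{n+1}-D\Phi(z_n)\zeta_n)$ is invertible on $\ell^\infty(\mathbb Z,\mathcal X)$. This is equivalent to an exponential dichotomy on $\mathbb Z$ [9, Theorem 7.6.5]. Hence the fixed point is hyperbolic. At a homoclinic point, $\mathcal X$ is the direct sum of the vectors with bounded forward orbits and those with bounded backward orbits. These subspaces are the tangent spaces of the stable and unstable manifolds (cf. [13]), so the intersection is transversal. □

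The choices are made in the following order: $s_0$ and $F_3$, then $\chi$ and $\varrho$, then $\ell_0$, then $\delta$ and $\nu$, and last the control of Theorem 4.1. None depends on $L$. We take for $\varepsilon g_*$ the periodic extension of this control, and dilate $x$ by the factor $c/h$. By Lemma 2.2, part (d) of each excursion may begin with a prescribed segment. This completes the proof of Theorem 5.1.

## 6. Conclusions

For arbitrarily small $\varepsilon$, a single spatially uniform force gives the damped sine–Gordon equation transversal homoclinic orbits for all large $L$. The same force gives entropy proportional to $L$, which is the largest possible order, and positive space-time entropy on the line. There is no restriction on the number of unstable modes, and the Lax pair is not used.

The force we construct has a long period, the resulting entropy density is small, and we do not claim that the chaotic sets attract. The force may follow a cosine of amplitude less than $\Gamma$ for as many cycles as desired. Whether a pure cosine produces extensive chaos remains open.
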